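# Existence and classification of inflations for shifted quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite-dimensional simple Lie algebra and let $\mathfrak g_J\subseteq\mathfrak g$ come from a Dynkin subdiagram. Inflations, introduced by Pinet, extend representations of shifted quantum affine algebras from $\mathfrak g_J$ to $\mathfrak g$. We prove, in all types, that every finitely generated object of the category $\mathcal O^{sh}_J$ admits an inflation, and that finite generation cannot be dropped. We then determine all inflations of every simple object by an explicit criterion indexed by roots of $\mathfrak g$. In particular, Pinet's existence and uniqueness conjectures both hold. The classification rests on a reciprocity law for the poles of Cartan–Drinfeld series.

**Keywords:** shifted quantum affine algebras, category $\mathcal O$, inflations, $q$-characters.

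## 1. Introduction

A module over a Levi subalgebra of a simple Lie algebra $\mathfrak g$ rarely extends to $\mathfrak g$. The shifted quantum affine algebras $U_q^\mu(\mathfrak g)$ of Finkelberg–Tsymbaliuk [FT] are more flexible, since the coweight $\mu$ can be adapted to the module that one wants to extend.

Let $\mathcal O^{sh}=\bigoplus_\mu\mathcal O^\mu$ be Hernandez's category of representations of these algebras [H]. A subset $J$ of the Dynkin diagram $I$ gives subalgebras $U_q^\nu(\mathfrak g_J)\subseteq U_q^\mu(\mathfrak g)$, a category $\mathcal O^{sh}_J=\bigoplus_\nu\mathcal O^\nu_J$, and a restriction functor $\mathscr R_J$ defined on $\mathcal O^{sh}$.

**Definition 1.1** ([P, Definition 3.1]). An object $V$ of $\mathcal O^\mu$ is a *$J$-inflation*, with coweight $\mu$, of an object $W$ of $\mathcal O^{sh}_J$ if $\mathscr R_J(V)\simeq W$ and the generators $x^\pm_{i,r}$ with $i\notin J$ annihilate $V$.

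Pinet proved that a simple object $W$ has an inflation if $\dim W<\infty$, if $\mathfrak g$ has type A or B, or if the components of $J$ have type A$_1$ or A$_2$ [P, Theorems 1.2–1.3]. He conjectured that every simple object has one [P, Conjecture 1.4], and that its minimal inflation is essentially unique [P, Conjecture 4.4]. Behind both conjectures lies a more general problem.

**Question.** Which objects of $\mathcal O^{sh}_J$ admit inflations, and what are these inflations?

Our first result requires no hypothesis on the type and does not assume simplicity.

**Theorem 1.2** (Theorem 3.3 and Proposition 4.1). *Every finitely generated object of $\mathcal O^{sh}_J$, and thus every object of finite length, admits a $J$-inflation. However, whenever $\emptyset\ne J\ne I$, some object of $\mathcal O^{sh}_J$ has no preimage under $\mathscr R_J$.*

For $i\notin J$, let $\Delta_i$ be the set of roots of $\mathfrak g$ in $\alpha_i+\sum_{j\in J}\mathbb N\alpha_j$. In Section 2.4 we attach to each $\beta\in\Delta_i$ a finite multiset $M_\beta$ of elements of $J\times\mathbb C^\times$. It is read from the $q$-character of a fixed product of Kirillov–Reshetikhin modules and depends only on $\mathfrak g$, $J$ and $\beta$.

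**Theorem 1.3** (Theorem 3.8). *The simple module $L(\Psi)$ of $\mathcal O^{sh}$ is a $J$-inflation if and only if*
$$\Psi_i(z)\prod_{(j,c)\in M_\beta}\Psi_j(cz)$$
*is a polynomial for all $i\notin J$ and all $\beta\in\Delta_i$.*

This describes the whole fibre of $\mathscr R_J$ over every simple object and gives a closed formula for its minimal inflation. We also prove the uniqueness conjecture for all highest $\ell$-weight modules (Corollary 3.6).

Theorem 1.3 is deduced from a symmetry of independent interest. Each rational $\ell$-weight $\Phi$ defines a Cartan–Drinfeld series $T_\Phi(z)$ acting on highest $\ell$-weight modules.

**Theorem 1.4** (Theorem 3.7). *For any rational $\ell$-weights $\Psi$ and $\Phi$, the series $T_\Phi(z)$ on $L^J(\Psi)$ and the series $T_\Psi(z)$ on $L^J(\Phi)$ have the same poles, with the same orders.*

Let us compare these results with earlier work. The idea of clearing poles by means of positive prefundamental factors comes from [FJMM, Proposition 6.9] and [P]. Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes proved the analogue of the existence conjecture for simple modules over simply-laced shifted Yangians [KLLPW, Appendix B]. Hernandez and Zhang, using the polynomiality of $R$-matrices from [Z], proved that every simple object of $\mathcal O^{sh}$ descends to a truncation [HZ]. Existence of inflations for *simple* objects can also be extracted from their work. The main new points here are therefore the passage to all finitely generated objects, the exact classification, and the reciprocity law.

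Theorem 1.3 also has relatives in neighbouring problems. Highest weights of truncations are described by inequalities on monomials in the simply-laced setting of [KTWWY], and by a crystal recursion in [VV]. Cao, Fujita and Murakami express the pole orders of $R$-matrices between finite-dimensional simple modules, one of them reachable, through tropicalized $q$-characters [CFM, Theorem 5.29]. Our formula has the same shape as theirs. Our proofs use no truncations, $R$-matrices or cluster algebras.

Section 2 collects the necessary representation theory. Section 3 proves the existence, uniqueness and classification results. Section 4 treats objects that are not finitely generated and comments on truncations.

## 2. Representation theory of shifted quantum affine algebras

We follow the conventions of [P, Section 2], where the facts recalled in Sections 2.1–2.2 can be found. The parameter $q\in\mathbb C^\times$ is not a root of unity, $C$ is the Cartan matrix, $q_i=q^{d_i}$ and $b_{i,j}=d_iC_{i,j}=(\alpha_i,\alpha_j)$. We fix a non-empty subset $J\subseteq I$ and set $Q_J=\sum_{j\in J}\mathbb Z\alpha_j$ and $Q_J^+=\sum_{j\in J}\mathbb N\alpha_j$.

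### 2.1. The algebras

The algebra $U_q^\mu(\mathfrak g)$ is generated by elements $x^\pm_{i,r}$ ($i\in I$, $r\in\mathbb Z$) and by the pairwise commuting coefficients of the series
$$\phi_i^+(z)=\phi^+_{i,0}\exp\Big((q_i-q_i^{-1})\sum_{m>0}h_{i,m}z^m\Big),$$
$$\phi_i^-(z)=\phi^-_{i,\alpha_i(\mu)}z^{\alpha_i(\mu)}\exp\Big(-(q_i-q_i^{-1})\sum_{m>0}h_{i,-m}z^{-m}\Big).$$
The leading coefficients $\phi^+_{i,0}$ and $\phi^-_{i,\alpha_i(\mu)}$ are invertible. Conjugation by them multiplies $x^\pm_{j,r}$ by $q^{\pm b_{i,j}}$ and $q^{\mp b_{i,j}}$ respectively. Moreover,
$$[h_{i,m},x^\pm_{j,r}]=\pm\tfrac1m[mC_{i,j}]_{q_i}\,x^\pm_{j,r+m},\tag{2.1}$$
$$(q_i-q_i^{-1})[x^+_{i,r},x^-_{j,s}]=\delta_{i,j}(\phi^+_{i,r+s}-\phi^-_{i,r+s}).\tag{2.2}$$
The remaining relations are Drinfeld's quadratic and Serre relations.

There is a triangular decomposition. Its factor $U^-$, generated by the $x^-_{i,r}$, is presented by the quadratic and Serre relations and does not depend on $\mu$. These relations show that $x^-_{i,r}\mapsto x^-_{i,-r}$ extends to an anti-automorphism of $U^-$. We write $U_J^-$ for the subalgebra generated by the $x^-_{j,r}$ with $j\in J$, graded by *height* (the number of generators in a word).

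Put
$$g_{i,j}(t)=q^{-b_{i,j}}\frac{1-tq^{b_{i,j}}}{1-tq^{-b_{i,j}}},\qquad\text{so that}\quad g_{i,j}=g_{j,i}\quad\text{and}\quad g_{i,j}(t^{-1})=g_{i,j}(t)^{-1}.$$
For a series $F(t)=\sum F_kt^k$, write $F(zS)x^\pm_{j,r}=\sum F_kz^kx^\pm_{j,r+k}$. The relations between the $\phi$'s and the $x$'s then become
$$\phi_i^\epsilon(z)\,x^\pm_{j,r}=\big(g_{i,j}(zS)^{\mp1}x^\pm_{j,r}\big)\,\phi_i^\epsilon(z),\tag{2.3}$$
where we expand in powers of $z$ if $\epsilon=+$ and of $z^{-1}$ if $\epsilon=-$.

### 2.2. The category $\mathcal O^{sh}$

A module lies in $\mathcal O^\mu$ if each of the two families $(\phi^+_{i,0})_i$ and $((\phi^-_{i,\alpha_i(\mu)})^{-1})_i$ is diagonalizable, with finite-dimensional joint eigenspaces and with eigenvalues in finitely many cones $\{\lambda[-\alpha]:\alpha\in Q_I^+\}$. Here $[\alpha]=(q^{(\alpha_i,\alpha)})_{i\in I}$. *Weights* refer to the first family. We write $\operatorname{res}_J$ for the restriction of an $I$-tuple to $J$. The map $\alpha\mapsto\operatorname{res}_J[\alpha]$ is injective on $Q_J$.

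Let $\mathfrak r$ be the group of $I$-tuples of rational functions that are regular and non-zero at $0$, and let $\mathfrak r^J$ be its analogue for $J$. The simple objects of $\mathcal O^{sh}$ and $\mathcal O_J^{sh}$ are the highest $\ell$-weight modules $L(\Psi)$, $\Psi\in\mathfrak r$, and $L^J(\Psi)$, $\Psi\in\mathfrak r^J$ [H, Theorem 4.12]. The $\ell$-weights $A_{j,c}$, given by $(A_{j,c}^{-1})_i(z)=g_{i,j}(cz)$, are multiplicatively free.

The next lemma is standard (cf. [Y, Proposition 3.1]) and applies equally to $\mathcal O_J^{sh}$.

**Lemma 2.1.** *Let $\gamma$ be a weight of an object $V$ of $\mathcal O^\mu$. For fixed $j$ and sign, $S:x^\pm_{j,r}\mapsto x^\pm_{j,r+1}$ is a well-defined invertible operator on the finite-dimensional span of the restrictions $x^\pm_{j,r}|_{V_\gamma}$. Moreover, $x^\pm_{j,r}$ maps an $\ell$-weight space $V_\Psi$ into $\bigoplus_cV_{\Psi A_{j,c}^{\pm1}}$.*

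*Proof.* By (2.1), $\operatorname{ad}h_{i,m}$ acts on this span as $\pm\frac1m[mC_{i,j}]_{q_i}S^m$. The first claim is the case $i=j$, $m=\pm1$. For the second, decompose the span into generalized eigenspaces of $S$. ∎

In particular, $F(zS)x^\pm_{j,r}$ is rational in $z$ on each weight space whenever $F$ is rational.

### 2.3. $T$-series

The following construction is a normalized form of the $T$-series of [FH, Z]. For $m\ne0$, the matrix $([mC_{k,j}]_{q_k})_{k,j\in J}$ is invertible (see, e.g., [HZ, Section 3.1]). We can thus define $p_{j,m}\in U_q^\nu(\mathfrak g_J)$ by
$$h_{k,m}=-\sum_{j\in J}\tfrac1m[mC_{k,j}]_{q_k}\,p_{j,m}\qquad(k\in J).$$
Then $[p_{j,m},x^\pm_{k,r}]=\mp\delta_{j,k}x^\pm_{k,r+m}$.

Let $W$ in $\mathcal O_J^{sh}$ have highest $\ell$-weight $\Psi$ and highest $\ell$-weight vector $v$, and let $\bar p_{j,m}$ be $p_{j,m}$ minus its eigenvalue on $v$. For $\Phi\in\mathfrak r^J$, write $\log(\Phi_j(z)/\Phi_j(0))=\sum_{m>0}\lambda_{j,m}z^m$. On the weight space lying $\sum n_j\alpha_j$ below $v$, set
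$$T_\Phi(z)=\prod_j\Phi_j(0)^{n_j}\,\exp\Big(\sum_{j,m}\lambda_{j,m}\bar p_{j,m}z^m\Big).$$
This series is characterized by
$$T_\Phi(z)v=v,\qquad T_\Phi(z)\,x^-_{j,r}=\big(\Phi_j(zS)x^-_{j,r}\big)T_\Phi(z).\tag{2.4}$$
It is therefore rational on each weight space.

On the $\ell$-weight space of $\Psi\prod_{(j,c)\in M}\operatorname{res}_JA_{j,c}^{-1}$, the only eigenvalue of $\bar p_{j,m}$ is the sum of the $c^m$ with $(j,c)\in M$. Hence the only eigenvalue of $T_\Phi(z)$ on this space is
$$\prod_{(j,c)\in M}\Phi_j(cz).\tag{2.5}$$

### 2.4. The module attached to a node outside $J$

For $i\notin J$, set $m_i=\operatorname{res}_JA_{i,1}^{-1}=(g_{i,j})_{j\in J}$.

**Lemma 2.2.** *The weight spaces of $L^J(m_i)$ are one-dimensional. They lie $\beta-\alpha_i$ below the highest one, where $\beta$ runs over $\Delta_i$.*

*Proof.* The module $L^J(m_i)$ is an outer tensor product over the connected components $K$ of $J$. The factor for $K$ is trivial unless $i$ is adjacent to a node $j\in K$, which is then unique. In that case it is the Kirillov–Reshetikhin module with highest weight $k\omega_j$, where $k=-C_{j,i}$.

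This factor remains irreducible over $U_q(\mathfrak g_K)$. If $K$ has type A, it is an evaluation module. Otherwise, the list of Dynkin diagrams shows that $k=1$ and that $\omega_j$ is minuscule, or is $\omega_1$ in type B$_n$, or is $\omega_3$ in type C$_3$. The minuscule case is clear. The other two fundamental modules are irreducible over $U_q(\mathfrak g_K)$ by [C].

So $L^J(m_i)$ has the character of the simple $\mathfrak g_J$-module with highest weight $-\alpha_i$. This is the $\mathfrak g_J$-submodule of $\mathfrak g$ generated by $\mathfrak g_{-\alpha_i}$, namely $\bigoplus_{\beta\in\Delta_i}\mathfrak g_{-\beta}$. ∎

We define the multisets $M_\beta$ by
$$\chi_q(L^J(m_i))=m_i\sum_{\beta\in\Delta_i}\ \prod_{(j,c)\in M_\beta}\operatorname{res}_JA_{j,c}^{-1},\qquad\sum_{(j,c)\in M_\beta}\alpha_j=\beta-\alpha_i.\tag{2.6}$$
Note that $M_{\alpha_i}$ is empty.

## 3. Existence and classification of inflations

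### 3.1. Two preliminary lemmas

**Lemma 3.1.** *Every preimage $V$ of an indecomposable object of $\mathcal O^{sh}_J$ is a $J$-inflation.*

*Proof.* Grouping the weight spaces of $V$ by cosets of $[Q_J]$ decomposes $\mathscr R_J(V)$ as a direct sum. Hence only one coset occurs. For $i\notin J$, the element $x^\pm_{i,r}$ changes the coset, so it acts by zero. ∎

Fix $i\notin J$ and let $\sigma:U_J^-\to U_J^-[[z]]$ be conjugation by $\phi_i^+(z)$. By (2.3), this is the algebra morphism with $\sigma(x^-_{j,r})=g_{i,j}(zS)x^-_{j,r}$. The next lemma will let us control all poles using finitely many weight spaces.

**Lemma 3.2.** *There is an integer $N$ such that, for every $u\in U_J^-$, the series $\sigma(u)$ is a finite sum of terms $z^ku'\sigma(u'')$ with $k\in\mathbb Z$, $u',u''\in U_J^-$ and $u''$ homogeneous of height at most $N$.*

*Proof.* Let $\mathfrak m$ be the augmentation ideal of $U_J^-$. Consider the Verma module of $U_q^0(\mathfrak g)$ generated by a vector $v$ on which all $\phi^\pm_k(z)$ act by $1$. By (2.1)–(2.2), the vectors $x^-_{j,r}v$ with $j\in J$ are killed by every $x^+_{k,s}$, and their span is stable under the $\phi$'s. Therefore $X=U^-/U^-\mathfrak m$ is a module over the quantum loop algebra of $\mathfrak g$.

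For $j\in J$, the elements $x^\pm_{j,0}$ are Chevalley generators of this algebra [B], and they kill $v$. By the Serre relations, the vectors on which a Chevalley generator is nilpotent form a submodule. So $X$ is integrable over $U_q(\mathfrak g_J)$.

The degrees of $X$ that lie in $-\alpha_i+Q_J$ thus form a subset of $-\alpha_i-Q_J^+$ which is stable under the Weyl group of $\mathfrak g_J$. Let $w_J$ be the longest element of this group. If $-\alpha_i-\alpha$ is such a degree, applying $w_J$ gives $-w_J\alpha\le w_J\alpha_i-\alpha_i$. Hence $\alpha$ has height at most $N=\operatorname{ht}(w_J\alpha_i-\alpha_i)$.

It follows that $ux^-_{i,0}\in U^-\mathfrak m$ for all homogeneous $u\in U_J^-$ of height greater than $N$. Using the anti-automorphism of $U^-$, we get for every such $u$ an identity
$$x^-_{i,0}\,u=\sum_tu'_t\,x^-_{i,r_t}\,u''_t,$$
where $u'_t,u''_t\in U_J^-$ and each $u''_t$ is homogeneous of smaller height than $u$.

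Take the commutator with $\sum_sx^+_{i,s}z^s$, which commutes with $U_J^-$. By (2.2), we obtain
$$E^+(z)\phi_i^+(z)=E^-(z)\phi_i^-(z),\qquad E^+(z)=\sigma(u)-\sum_tz^{-r_t}u'_t\,\sigma(u''_t).$$
Here $E^-(z)$ is defined like $E^+(z)$, using conjugation by $\phi_i^-(z)$. By the triangular decomposition of $U_q^0(\mathfrak g)$, we may specialize $\phi_i^+(z)$ to $1$ and $\phi_i^-(z)$ to any $c\in\mathbb C^\times$. Then $E^+=cE^-$ for all $c$, so $E^+=0$. Induction on the height finishes the proof. ∎

### 3.2. Finitely generated objects

**Theorem 3.3.** *Every finitely generated object $W$ of $\mathcal O^\nu_J$ admits a $J$-inflation. It can be chosen to have the same submodules and the same endomorphisms as $W$.*

*Proof.* By the triangular decomposition and the cone condition, $W=U_J^-W^0$ for some finite sum $W^0$ of weight spaces.

Let $\mathcal H_\gamma\subseteq\operatorname{End}(W_\gamma)$ be the image of the Cartan–Drinfeld subalgebra of $U_q^\nu(\mathfrak g_J)$, and let $\mathcal H=\prod_\gamma\mathcal H_\gamma$. This commutative algebra preserves all submodules of $W$ and commutes with all its endomorphisms. Let $Z\subseteq\mathcal H$ be the subalgebra of elements commuting with the $x^\pm_{j,r}$, $j\in J$. It embeds in $\operatorname{End}(W^0)$, so it is finite-dimensional.

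Fix $i\notin J$. For a field $F\supseteq\mathbb C(z)$, let $\mathcal S_F$ be the $F$-vector space of all $\xi\in\prod_\gamma(\mathcal H_\gamma\otimes F)$ satisfying
$$\xi\,x^\pm_{j,r}=\big(g_{i,j}(zS)^{\mp1}x^\pm_{j,r}\big)\,\xi\qquad(j\in J,\ r\in\mathbb Z).\tag{3.1}$$
By Lemma 2.1, these are linear equations with coefficients in $\mathbb C(z)$.

*Step 1: formal solutions.* Choose a representative $\gamma$ of each coset of $\operatorname{res}_J[Q_J]$. Let $K_i\in\mathcal H$ act on $W_{\gamma\operatorname{res}_J[\alpha]}$ by $q^{(\alpha_i,\alpha)}$, for $\alpha\in Q_J$. Set
$$\tilde h_m=-\sum_{j\in J}\tfrac1m[mC_{i,j}]_{q_i}\,p_{j,m},\qquad\xi^\pm=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{m>0}\tilde h_{\pm m}z^{\pm m}\Big).$$
Then $\xi^\pm$ is an invertible solution of (3.1) over $F_\pm=\mathbb C((z^{\pm1}))$. The quotient of any other solution by $\xi^\pm$ commutes with all $x_{j,r}^+$ and $x_{j,r}^-$. Therefore
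$$\mathcal S_{F_\pm}=(Z\otimes F_\pm)\,\xi^\pm.$$

*Step 2: a rational solution.* Take $\xi\in\mathcal S_F$. By (3.1) and $W=U_J^-W^0$, every matrix coefficient of $\xi$ is a $\mathbb C(z)$-linear combination of its finitely many matrix coefficients on $W^0$. Expanding $\xi$ in a $\mathbb C(z)$-basis of their span shows that $\mathcal S_F=\mathcal S_{\mathbb C(z)}\otimes_{\mathbb C(z)}F$.

Now $\mathbb C(z)$ is dense in $F_+\times F_-$, so the finite-dimensional space $\mathcal S_{\mathbb C(z)}$ is dense in $\mathcal S_{F_+}\times\mathcal S_{F_-}$. By Step 1, the subsets $(1+z^{\pm1}Z[[z^{\pm1}]])\xi^\pm$ of $\mathcal S_{F_\pm}$ are open. Hence some $\xi\in\mathcal S_{\mathbb C(z)}$ has its expansions at $0$ and $\infty$ in these two subsets.

*Step 3: a common denominator.* By (3.1), $\xi u=\sigma(u)\xi$ for $u\in U_J^-$. By Lemma 3.2, for $w\in W^0$, the vector $\xi uw$ is then a finite sum of terms $z^ku'\xi u''w$. All the vectors $u''w$ lie in one finite sum $W^1$ of weight spaces, independent of $u$ and $w$.

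Choose a polynomial $P$ with $P(0)\ne0$ such that $P\xi$ is polynomial on $W^1$. Then $P\xi$ is a Laurent polynomial on every weight space of $W$. Being regular at $0$, it is a polynomial.

*Step 4: the action.* Let $\phi_i^+(z)=\phi_i^-(z)=P\xi$ and $n_i=\deg P$. By Step 2,
$$\phi_i^+(z)\in\mathbb C^\times(1+zZ[[z]])\,\xi^+,\qquad\phi_i^-(z)\in\mathbb C^\times z^{n_i}(1+z^{-1}Z[[z^{-1}]])\,\xi^-.\tag{3.2}$$
This polynomial therefore has degree $n_i$. Its constant and leading coefficients are non-zero multiples of $K_i$ and $K_i^{-1}$.

Do this for every $i\notin J$, let the corresponding $x^\pm_{i,r}$ act by zero, and put $\mu=\nu+\sum_{i\notin J}n_i\omega_i^\vee$. All the $\phi$'s commute, since their coefficients lie in $\mathcal H$. Relation (2.3) for $i\notin J$ and $j\in J$ is (3.1). Relation (2.2) for $i=j\notin J$ holds because $\phi_i^+=\phi_i^-$. The other relations involving some $x_{i,r}^\pm$ with $i\notin J$ are trivial. We have thus defined a $U_q^\mu(\mathfrak g)$-module $V$.

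Both families of leading coefficients are diagonalizable on $V$. Their joint eigenspaces are finite-dimensional because $W$ lies in $\mathcal O_J^\nu$, and the cone condition follows from $V=U_J^-W^0$. So $V$ is an inflation of $W$. The last claim holds because the new generators act by elements of $\mathcal H$. ∎

**Remark 3.4.** Apply the theorem to a finite direct sum. It follows that finitely many finitely generated objects of $\mathcal O_J^\nu$ can be inflated with a common coweight, together with all morphisms between them. In particular, any short exact sequence of such objects can be inflated.

### 3.3. Highest $\ell$-weight modules and uniqueness

**Proposition 3.5.** *Let $W$ in $\mathcal O_J^{sh}$ have highest $\ell$-weight $\Psi^J$. For $i\notin J$, the polynomials $P$ such that $P(z)T_{m_i}(z)$ is polynomial on $W$ form an ideal, generated by a polynomial $P_i^W$ with $P_i^W(0)=1$. Taking highest $\ell$-weights gives a bijection between the isomorphism classes of $J$-inflations of $W$ and the set*
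$$\{\Psi\in\mathfrak r:\ \operatorname{res}_J\Psi=\Psi^J\text{ and }\Psi_i\in P_i^W\,\mathbb C[z]\text{ for all }i\notin J\}.$$

*Proof.* Let $v$ be a highest $\ell$-weight vector. In the previous proof we can take $W^0=\mathbb Cv$, so that $Z=\mathbb C$. Comparing (3.1) with (2.4), we see that $\xi$ is $T_{m_i}$ multiplied by a rational function which is regular and non-zero at $0$. Step 3 thus applies to $T_{m_i}$, and this gives $P_i^W$.

For $\Psi$ in the displayed set, the polynomial $\Psi_iT_{m_i}$ satisfies (3.2) with $n_i=\deg\Psi_i$. Step 4 then produces an inflation with highest $\ell$-weight $\Psi$.

Conversely, take any inflation of $W$. The line $\mathbb Cv$ is a weight space of $W$, so it is stable under $\phi_i^\pm(z)$. For $i\notin J$, relation (2.2) gives $\phi_i^+(z)=\phi_i^-(z)$, so this series is a polynomial. Let $\Psi_i(z)$ be its eigenvalue on $v$. By (2.3) and (2.4), $\phi_i^\pm(z)=\Psi_i(z)T_{m_i}(z)$. Hence $P_i^W$ divides $\Psi_i$, and $\Psi$ determines the action. ∎

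Let $V_{\min}$ be the inflation with $\Psi_i=P_i^W$ for all $i\notin J$. An inflation is *strongly minimal*, in the sense of [P, Definition 4.1], if its highest $\ell$-weight is not obtained from that of another inflation by multiplying by a non-constant tuple of polynomials. We write $\star$ for the fusion product of [H].

**Corollary 3.6.** *Let $W$ be a highest $\ell$-weight object of $\mathcal O_J^{sh}$. Its inflations are the modules $V_{\min}\star L(R)$, where $R\in\mathfrak r$ is a tuple of polynomials with $R_j=1$ for $j\in J$. The strongly minimal ones are those with $R$ constant. In particular, [P, Conjecture 4.4] holds.*

*Proof.* By [P, Corollaries 3.15 and 3.25], $L(R)$ is an inflation of the trivial module, and fusion products of inflations are inflations of the fusion products. So $V_{\min}\star L(R)$ is an inflation of $W$. Its highest $\ell$-weight is that of $V_{\min}$ multiplied by $R$. Now apply Proposition 3.5. ∎

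### 3.4. Reciprocity

For $\Psi,\Phi\in\mathfrak r^J$, let $\mathcal D(\Psi,\Phi)\subseteq\mathbb C(z)$ be the $\mathbb C[z^{\pm1}]$-module spanned by the matrix coefficients of $T_\Phi(z)$ on $L^J(\Psi)$.

**Theorem 3.7.** *We have $\mathcal D(\Psi,\Phi)=\mathcal D(\Phi,\Psi)$.*

We first write the matrix coefficients as iterated constant terms, as is familiar from Neguț's shuffle approach to simple modules [N]. We then complete this expression to one that is symmetric in $\Psi$ and $\Phi$.

*Proof.* Let $v\in L^J(\Psi)$ be a highest $\ell$-weight vector and $v^*$ the dual functional, which vanishes on the other weight spaces. For words $\mathbf f=(j_a,r_a)_{1\le a\le n}$ and $\mathbf e=(k_a,s_a)_{1\le a\le n}$ in $J\times\mathbb Z$, set
$$G_{\Psi,\Phi}(\mathbf e,\mathbf f)=\prod_a(q_{k_a}-q_{k_a}^{-1})\cdot v^*\big(x^+_{k_n,s_n}\cdots x^+_{k_1,s_1}\,T_\Phi(z)\,x^-_{j_1,r_1}\cdots x^-_{j_n,r_n}v\big).$$
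Since $L^J(\Psi)$ is simple, the functionals $v^*x^+_{k_n,s_n}\cdots x^+_{k_1,s_1}$ span the duals of its weight spaces. Hence the $G_{\Psi,\Phi}(\mathbf e,\mathbf f)$ span $\mathcal D(\Psi,\Phi)$.

*Step 1: a constant term formula.* Let $\Pi$ be the set of permutations $\pi$ of $\{1,\dots,n\}$ with $k_{\pi(a)}=j_a$ for all $a$. For $\pi\in\Pi$, put
$$R_\pi=\prod_aw_a^{r_a+s_{\pi(a)}}\,\Psi_{j_a}(w_a^{-1})\,\Phi_{j_a}(zw_a)\prod_{a<b,\ \pi(a)<\pi(b)}g_{j_a,j_b}(w_b/w_a).$$
Each $\epsilon\in\{0,1,2\}^n$ defines a total order on the symbols $w_1,\dots,w_n,1,z^{-1}$ as follows:
$$\{w_a:\epsilon_a=0\}\ \ll\ 1\ \ll\ \{w_a:\epsilon_a=1\}\ \ll\ z^{-1}\ \ll\ \{w_a:\epsilon_a=2\}.$$
For $a<b$ with $\epsilon_a=\epsilon_b$, we declare $w_a\gg w_b$ if this common value is $1$, and $w_a\ll w_b$ otherwise.

Apart from the monomials, each factor of $R_\pi$ is a rational function of the ratio of two symbols. Expand it in powers of the smaller symbol divided by the larger one. The product is a well-defined Laurent series in the ratios of consecutive symbols. Let $\mathrm{CT}_\epsilon(R_\pi)\in\mathbb C((z))$ be its constant term in $w_1,\dots,w_n$, and let $|\epsilon|=\#\{a:\epsilon_a\ne1\}$. We claim that
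$$G_{\Psi,\Phi}(\mathbf e,\mathbf f)=\sum_{\pi\in\Pi}\ \sum_{\epsilon\in\{0,1\}^n}(-1)^{|\epsilon|}\,\mathrm{CT}_\epsilon(R_\pi).\tag{3.3}$$

To see this, let $w_a$ record the loop index of the $a$-th lowering operator. By (2.4), moving $T_\Phi(z)$ to the right produces the factors $\Phi_{j_a}(zw_a)$. Next move the raising operators to the right, one after the other, and let $\pi(a)$ be the index of the one contracted with the $a$-th lowering operator.

By (2.2), this contraction gives the constant term in $w_a$ of
$$w_a^{r_a+s_{\pi(a)}}\big(\phi^+_{j_a}(w_a^{-1})-\phi^-_{j_a}(w_a^{-1})\big).$$
Its two summands correspond to $\epsilon_a=1$ and $\epsilon_a=0$. To reach $v$, where it acts by $\Psi_{j_a}(w_a^{-1})$, the series $\phi^\pm_{j_a}(w_a^{-1})$ crosses exactly the lowering operators with $b>a$ and $\pi(b)>\pi(a)$. By (2.3), each crossing contributes $g_{j_a,j_b}(w_b/w_a)$, expanded for $w_a\gg w_b$ if $\epsilon_a=1$ and for $w_a\ll w_b$ if $\epsilon_a=0$. This proves (3.3).

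*Step 2: symmetry.* Define $H_{\Psi,\Phi}(\mathbf e,\mathbf f)$ by the right-hand side of (3.3), but with $\epsilon$ running over $\{0,1,2\}^n$.

Write $a^*=n+1-a$ and substitute $w_a=(zw'_{a^*})^{-1}$. This exchanges $\Psi$ and $\Phi$ in $R_\pi$ and replaces $\pi$ by $a^*\mapsto\pi(a)^*$. It also replaces the order attached to $\epsilon$ by the one attached to $\epsilon'$, where $\epsilon'_{a^*}=2-\epsilon_a$. Therefore
$$H_{\Psi,\Phi}(\mathbf e,\mathbf f)=z^{-\sum_a(r_a+s_a)}\,H_{\Phi,\Psi}(\mathbf e^*,\mathbf f^*),\tag{3.4}$$
where $\mathbf e^*$ and $\mathbf f^*$ are the reversed words with negated loop indices.

*Step 3: triangularity.* We show that $H_{\Psi,\Phi}(\mathbf e,\mathbf f)-G_{\Psi,\Phi}(\mathbf e,\mathbf f)$ is a $\mathbb C[z^{\pm1}]$-linear combination of functions $G_{\Psi,\Phi}(\mathbf e',\mathbf f')$ with shorter words.

Group the terms of this difference according to the non-empty set $B=\{a:\epsilon_a=2\}$ and to the restriction $\pi|_B$, and fix one group. Take $a\in B$ and $b\notin B$. Since $g(t^{-1})=g(t)^{-1}$, the factor of $R_\pi$ linking $w_a$ and $w_b$ is
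$$g_{j_a,j_b}(w_b/w_a)^{\mathbf 1(a<b)-\mathbf 1(\pi(b)<\pi(a))},$$
where $\mathbf 1(\cdot)$ is an indicator function. The product of all these linking factors is thus $\prod_{b\notin B}F_b(w_b)E_{\pi(b)}(w_b)$, with
$$F_b(t)=\prod_{a\in B,\ a<b}g_{j_a,j_b}(t/w_a),\qquad E_c(t)=\prod_{a\in B,\ \pi(a)>c}g_{j_a,k_c}(t/w_a)^{-1}.$$
These are expanded in powers of the $t/w_a$, and they do not depend on the values of $\pi$ or $\epsilon$ outside $B$.

Give the $F_b$ ($b\notin B$) and the $E_c$ ($c\notin\pi(B)$) independent arguments $t_b$ and $t'_c$. Multiply them by the factors of $R_\pi$ involving only $z$ and the $w_a$ with $a\in B$, and take the constant term in these $w_a$. The result is a polynomial in $z^{\pm1}$, the $t_b$ and the $t'_c$. Indeed, for the total degree in $(w_a)_{a\in B}$, the factors linking two elements of $B$ are homogeneous of degree $0$, while the other factors have degree bounded above, with finitely many terms in each degree.

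A monomial $z^k\prod t_b^{\ell_b}\prod(t'_c)^{\ell'_c}$ of this polynomial multiplies the remaining expression by $z^k$ and replaces $r_b$ by $r_b+\ell_b$ and $s_c$ by $s_c+\ell'_c$. The sum over the values of $\pi$ and $\epsilon$ outside $B$ is then an instance of (3.3), for words of length $n-\#B$. This proves the assertion.

By Step 3 and induction on $n$, the functions $H_{\Psi,\Phi}(\mathbf e,\mathbf f)$ also span $\mathcal D(\Psi,\Phi)$. The same holds with $\Psi$ and $\Phi$ exchanged, so (3.4) proves the theorem. ∎

### 3.5. Inflations of simple modules

**Theorem 3.8.** *Let $W=L^J(\Psi^J)$. For $i\notin J$, the polynomial $P_i^W$ is the least common denominator of the rational functions*
$$\prod_{(j,c)\in M_\beta}\Psi^J_j(cz)\qquad(\beta\in\Delta_i).$$
*The preimages of $W$ under $\mathscr R_J$ are exactly the modules $L(\Psi)$ such that $\operatorname{res}_J\Psi=\Psi^J$ and each $\Psi_i$, $i\notin J$, is a polynomial divisible by $P_i^W$. All of them are $J$-inflations.*

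*Proof.* By definition, $P_i^W$ is the least common denominator of $\mathcal D(\Psi^J,m_i)$, which equals $\mathcal D(m_i,\Psi^J)$ by Theorem 3.7. The weight spaces of $L^J(m_i)$ are one-dimensional by Lemma 2.2. So $\mathcal D(m_i,\Psi^J)$ is spanned by the eigenvalues of $T_{\Psi^J}(z)$ on this module. By (2.5) and (2.6), these are the displayed functions.

Any preimage of $W$ is simple, and it is an inflation by Lemma 3.1. The second claim thus follows from Proposition 3.5. ∎

This implies Theorem 1.3. Indeed, if $L(\Psi)$ is an inflation, its restriction is simple by the triangular decomposition, because the $x_{i,r}^+$ with $i\notin J$ act by zero. It is therefore $L^J(\operatorname{res}_J\Psi)$.

**Example 3.9.** Let $\mathfrak g=\mathfrak{sl}_{n+1}$ and $J=\{1,\dots,n-1\}$. Then $L(\Psi)$ is a $J$-inflation if and only if
$$\Psi_n(z)\Psi_{n-1}(qz)\cdots\Psi_{n-t}(q^tz)$$
is a polynomial for $0\le t<n$.

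**Example 3.10.** Let $\mathfrak g$ have type C$_{n+1}$ with $n\ge2$ and nodes $0,\dots,n$, the node $n$ being long. Take $J=\{1,\dots,n\}$. The condition is that all $2n$ initial subproducts of
$$\Psi_0(z)\Psi_1(qz)\cdots\Psi_{n-1}(q^{n-1}z)\,\Psi_n(q^{n+1}z)\,\Psi_{n-1}(q^{n+3}z)\cdots\Psi_1(q^{2n+1}z)$$
be polynomials. For instance, let $W$ be the negative prefundamental module with $\Psi_j^J=(1-az)^{-1}$, where $j<n$. Then $P_0^W=(1-aq^jz)(1-aq^{2n+2-j}z)$.

## 4. Concluding remarks

### 4.1. Objects that are not finitely generated

**Proposition 4.1.** *If $\emptyset\ne J\ne I$, some semisimple object of $\mathcal O^0_J$ has no preimage under $\mathscr R_J$.*

*Proof.* Choose adjacent nodes $j\in J$ and $i\notin J$. For $n\ge1$, set $W_n=L^J(\operatorname{res}_JA_{j,a_n}^{-n})$, with $a_n\in\mathbb C^\times$. The sum $W=\bigoplus_nW_n$ lies in $\mathcal O_J^0$, since the highest weight of $W_n$ is $\operatorname{res}_J[-n\alpha_j]$ for both families of leading coefficients.

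Every $\ell$-weight of $W_n$ is non-constant, because its values at $0$ and $\infty$ differ. The zeros and poles of these $\ell$-weights form a countable set, which is rescaled when $a_n$ varies. We can thus choose the $a_n$ so that no coset of $q^{\mathbb Z}$ meets two of these sets.

Suppose that $V$ in $\mathcal O^\mu$ restricts to $W$. For $n\ne n'$, the ratio of an $\ell$-weight of $W_n$ and one of $W_{n'}$ has zeros or poles in at least two cosets of $q^{\mathbb Z}$. It is therefore not of the form $\operatorname{res}_JA_{k,c}^{\pm1}$. By Lemma 2.1, each $W_n$ is then a $U_q^\mu(\mathfrak g)$-submodule of $V$.

Theorem 3.8 now gives $\alpha_i(\mu)\ge\deg P_i^{W_n}$. The function attached to $\beta=\alpha_i+\alpha_j$ has a pole of order $n$. Hence $\alpha_i(\mu)\ge n$ for all $n$, which is absurd. ∎

Unbounded growth of the coweight is the only obstruction. Enumerate the weights of an object $W$ of $\mathcal O_J^\nu$, and let $W_{[n]}$ be the submodule generated by the first $n$ weight spaces.

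**Proposition 4.2.** *The object $W$ admits a $J$-inflation if and only if all the $W_{[n]}$ admit $J$-inflations with a common coweight $\mu$.*

*Proof.* In an inflation of $W$, the $\phi$'s preserve the weight spaces of $W$. Each $W_{[n]}$ is then a submodule by (2.3), which proves necessity.

Conversely, we seek commuting polynomials $\phi_i(z)$, for $i\notin J$, of degree $\alpha_i(\mu)$ and with invertible extreme coefficients. They must commute with the $\phi^\pm_j(z)$ and satisfy (2.3) for $j\in J$. This is a countable system of polynomial equations in the entries of their coefficients, and of the inverses of the extreme ones, on the weight spaces of $W$. By hypothesis, each finite subsystem has a solution. Since $\mathbb C$ is uncountable and algebraically closed, the Nullstellensatz holds in countably many variables. So the whole system has a solution.

It remains to get an object of $\mathcal O^{sh}$. Define $K_i$ as in the proof of Theorem 3.3, and define $K_i'$ in the same way from the second family of leading coefficients. Multiply $\phi_i(z)$ by
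$$K_i\,\phi_{i,0}^{-1}+z\,(K_i')^{-1}\phi_{i,\alpha_i(\mu)}^{-1}.$$
The coefficients of this factor are invertible and commute with the whole action, so the relations are preserved. The new extreme coefficients are $K_i$ and $(K_i')^{-1}$. Hence the conditions defining $\mathcal O^{sh}$ are inherited from $W$. ∎

### 4.2. Truncations and multiplicities

Theorem 3.7 also holds for $J=I$. Up to normalization, the series $\mathbf A_j^+(z)$ used in [HZ] to define truncations is $T_\Phi(z)$, with $\Phi$ the highest $\ell$-weight of a fundamental module. Its least common denominator on any simple module $L(\Psi)$ is therefore that of $T_\Psi(z)$ on this finite-dimensional module. When the fundamental module has multiplicities, Jordan blocks could contribute to this denominator, and we do not give a closed formula for it here.

Finally, [P] proposed to deduce the existence conjecture from a uniform bound on certain $\ell$-weight multiplicities of negative prefundamental modules [P, Conjecture 3.42]. Our arguments bypass that bound and do not prove it.
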